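\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ep}{\varepsilon}
\def\qedf{\hfill $\Box$\medskip}
\def\pf{\noindent {\bf Proof:} }

\begin{document}

\title{On the Ramsey-Tur\'an problem for even cliques: the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that there is an absolute constant $\gamma>0$ such that every $K_{2k}$-free graph with $n$ vertices and independence number at most $m\le \gamma n/k$ has at most $\frac{3k-5}{3k-2}\cdot\frac{n^2}{2}+\frac{mn-m^2}{2}$ edges. The bound is asymptotically tight for linear $m$, and the range is best possible apart from the value of $\gamma$. The proof reduces every even clique to $K_4$ without any loss, and it uses no regularity lemma. For $K_4$ the condition $m\le n/10^5$ suffices.
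\end{abstract}

\section{Introduction}

The extremal graphs in Tur\'an's theorem have very large independent sets. Ramsey-Tur\'an theory, initiated by S\'os, asks how many edges remain possible when such sets are forbidden; see the survey~\cite{SS}. One writes $RT(n,H,m)$ for the largest size of an $H$-free graph of order $n$ whose independence number is below $m$. Among complete graphs, those of even order are the difficult ones. Szemer\'edi~\cite{Sz} proved the upper bound and Bollob\'as and Erd\H{o}s~\cite{BE} the lower bound in $RT(n,K_4,o(n))=(1/8+o(1))n^2$. Erd\H{o}s, Hajnal, S\'os and Szemer\'edi~\cite{EHSS} then used the Regularity lemma to show that
$$RT(n,K_{2k},o(n))=\left(\frac{3k-5}{3k-2}+o(1)\right)\frac{n^2}{2}\qquad (k\ge 2).$$

Fox, Loh and Zhao~\cite{FLZ} found that for $K_4$ an independence number of $\alpha n$ allows $\Theta(\alpha n^2)$ further edges, and they asked what happens for larger even cliques. L\"uders and Reiher~\cite[Theorem 1.2 and Proposition 2.4]{LR} answered with an exact formula.

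\begin{theorem}\label{LRthm}
For every $k\ge 2$ there is an $\alpha_k>0$ such that for every fixed $0<\alpha\le\alpha_k$,
$$RT(n,K_{2k},\alpha n)=\left(\frac{3k-5}{3k-2}+\alpha-\alpha^2+o(1)\right)\frac{n^2}{2}.$$
The right side is a lower bound for every fixed $0<\alpha<1/(3k-2)$.
\end{theorem}

Their upper bound relies on the Regularity lemma, so $1/\alpha_k$ is a tower-type function of $k$. This is far from the range $\alpha=O(1/k)$ in which the construction works. For $k=2$, Csaba~\cite{Cs} removed the Regularity lemma and obtained the formula for $\alpha\le 500^{-5000}$. Two questions remain. Can larger even cliques be treated without regularity? And up to which independence number is the formula true? Our main theorem answers the first, and answers the second up to a constant factor.

\begin{theorem}\label{main}
There is an absolute constant $\gamma>0$ such that the following holds for all positive integers $n,m$ and $k\ge 2$. If $G$ is a $K_{2k}$-free graph on $n$ vertices with $\alpha(G)\le m\le \gamma n/k$, then
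$$e(G)\le \frac{3k-5}{3k-2}\cdot\frac{n^2}{2}+\frac{mn-m^2}{2}.$$
\end{theorem}

Thus one may take $\alpha_k=\gamma/k$ in Theorem~\ref{LRthm}. This order of magnitude is optimal, since the balanced complete $(2k-1)$-partite graph violates the inequality at $m=n/(2k-1)$. Note also that $k$ may grow with $n$ in Theorem~\ref{main}.

We deduce Theorem~\ref{main} from two results. Define the {\it deficiency} of an $n$-vertex graph $G$, for given $m$, by
$$D_k(G)=\frac{3k-5}{3k-2}\,n^2+mn-2e(G).$$
Theorem~\ref{main} says that $D_k(G)\ge m^2$. The first result shows that small deficiency can only come from a $K_4$-free subgraph whose deficiency is at least as small. It has no error term, so it also applies when $m=o(n)$.

\begin{theorem}\label{reduction}
There is an absolute constant $\gamma_0>0$ with the following property. Let $k\ge 2$, and let $G$ be a $K_{2k}$-free graph on $n$ vertices with $\alpha(G)\le m\le\gamma_0 n/k$ and $D_k(G)\le \gamma_0n^2/k^2$. Then $G$ has a $K_4$-free induced subgraph $G_0$ on at least $n/(2k)$ vertices with $D_2(G_0)\le D_k(G)$.
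\end{theorem}

The second result replaces the constant $500^{-5000}$ of~\cite{Cs} by $10^{-5}$.

\begin{theorem}\label{four}
If $G$ is a $K_4$-free graph on $n$ vertices with $\alpha(G)\le m\le n/10^5$, then $e(G)\le n^2/8+(mn-m^2)/2$.
\end{theorem}

Theorem~\ref{reduction} is proved by considering a sequence of counterexamples, and we do not obtain numerical values for $\gamma_0$ and $\gamma$.

The idea is to let the vertices carry weights. In a nearly extremal graph no change of weights can help much, which makes the non-adjacency matrix almost positive semidefinite. For bounded $k$ this alone produces a quasi-random partition. For large $k$ we instead exchange vertices of a suitably chosen maximum clique. In both cases we find a triangle-free part that can be removed without loss.

Several ingredients come from earlier work. The weighting method is that of Motzkin and Straus~\cite{MS}, and the count of vertices that miss a single element of a maximum clique is due to Fajtlowicz~\cite{Fa}. The embedding in Claim~\ref{embed} is that of~\cite{EHSS}. Shrinking a set until its neighborhoods become well behaved is an idea of~\cite{Sz,Cs}, and the final count for $K_4$ follows~\cite{LR,Cs}.

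In Section~\ref{tools} we introduce the weights. Theorem~\ref{four} is proved in Section~\ref{secfour}, and Theorems~\ref{reduction} and~\ref{main} in Section~\ref{secmain}.

\section{Notation, main tools}\label{tools}

Let $G=(V,E)$ be a graph. We write $N(v)$ for the neighborhood of $v$ and put $H(v)=V-N(v)$, so that $v\in H(v)$. For $K\subset V$ let $H(K)=\bigcup_{v\in K}H(v)$. Then $V-H(K)$ is the common neighborhood of $K$.

\subsection{A weighted inequality}

Let $m\ge\alpha(G)$ be a positive integer, and give each vertex $v$ a weight $x_v\ge 0$. Put $x(U)=\sum_{v\in U}x_v$ and $h(v)=x(H(v))$. For $f,g:V\to\mathbb R$ define the symmetric bilinear form
$$B(f,g)=\sum_{v\in V}\sum_{z\in H(v)}x_vx_zf(v)g(z).$$
We write $B(f)=B(f,f)$, and identify sets with their indicator functions. Our basic quantity is
$$\Psi(U)=2x(U)-B(U)-m\sum_{v\in U}x_v^2.$$
For disjoint sets $U,U'$ we have
\begin{equation}\label{split}
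\Psi(U\cup U')=\Psi(U)+\Psi(U')-2B(U,U').
\end{equation}
If $|V|=n$ and every weight equals $t$, then
\begin{equation}\label{const}
\Psi(V)=2nt-t^2\left(n^2-2e(G)+mn\right).
\end{equation}

\begin{lemma}\label{MSF}
If $G[U]$ has no clique on more than $\omega$ vertices, then $\Psi(U)\le\omega/2$.
\end{lemma}

\pf We may assume that $U=V$. Since $\Psi(V)\le\sum_v(2x_v-mx_v^2)$, some choice of non-negative weights maximizes $\Psi(V)$. Take such weights, and delete the vertices of weight zero. The partial derivatives vanish, that is, $h(v)+mx_v=1$ for every $v$. Hence $\Psi(V)=x(V)$.

Among the cliques of maximum size let $K$ have the largest weight. Then $H(K)=V$. For $a\in K$ let $P_a=H(a)-H(K-a)$. The set $P_a$ is independent, as otherwise we could replace $a$ by two vertices. Every $z\in P_a$ has $x_z\le x_a$, as we can replace $a$ by $z$. So $x(P_a)\le mx_a$, and
$$2x(V)\le\sum_{a\in K}\big(h(a)+x(P_a)\big)\le |K|\le\omega.$$
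\qedf

Optimizing $t$ in~(\ref{const}), we see that every $K_{\omega+1}$-free graph with $\alpha(G)\le m$ satisfies
\begin{equation}\label{avg}
2e(G)\le (1-2/\omega)n^2+mn.
\end{equation}
In the complement this is the average degree form of Fajtlowicz's bound, which was conjectured by Bertram and Hor\'ak~\cite{BH}; see~\cite{KP} for related questions. We recall a recent proof of it by a Motzkin--Straus type argument, due to Abiad, Kumar and Pragada, although we have not verified this attribution. No novelty is claimed for Lemma~\ref{MSF}. Our task is to improve it by $1/6$ when $\omega$ is odd.

\subsection{Critical sequences}

A {\it system} consists of $G,m,x$ as above and an odd positive integer $\omega$ such that $G$ is $K_{\omega+1}$-free. Its {\it mesh} is $s=m\max_v x_v$, so every independent set has weight at most $s$. Its {\it surplus} is $\Psi(V)-(\omega/2-1/6)$. Let $\Delta(s)$ be the supremum of the surplus over all systems of mesh at most $s$, with $\omega$ unrestricted. By Lemma~\ref{MSF} we have $\Delta(s)\le 1/6$. Set
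$$\Delta=\max\Big\{0,\ \lim_{s\to 0^+}\Delta(s)\Big\}.$$

\begin{defn}
A sequence of systems is {\em critical} if the mesh tends to $0$, the surplus tends to $\Delta$, and $h(v)\le 1$ for every vertex of every member.
\end{defn}

Asymptotic notation will refer to such a sequence. A set or a function is understood to be chosen in each member of the sequence. An estimate that holds for all such choices therefore holds uniformly. We pass to subsequences freely. If $\omega=1$, then the surplus is at most $2s-1/3$, so we may assume that $\omega\ge 3$.

We often use that a set whose weight is bounded away from zero spans an edge. Also, $h\le 1$ implies $B(U,V)\le x(U)$ and $B(U\cup X)\le B(U)+2x(X)$.

\begin{lemma}\label{crit}
Every critical sequence has the following properties.
\begin{enumerate}[(i)]
\item If $x(U)=O(1)$, then $\sum_{v\in U}x_v(1-h(v))=o(1)$.
\item If $|f|\le 1$ and the support of $f$ has weight $O(1)$, then $B(f)\ge -o(1)$.
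\item We have $x(V)\le\omega$ and $x(V)=\omega/2-1/6+\Delta+o(\omega)$.
\item If $K$ is a clique of bounded size, then $B(H(K))\ge |K|/2-1/6-o(1)$. If $|K|=2$, then $B(H(K))\ge 1-o(1)$.
\end{enumerate}
\end{lemma}

\pf Let $f$ be as in (ii), and replace each $x_v$ by $(1+f(v))x_v$. The mesh at most doubles, so the new surplus is at most $\Delta+o(1)$. The last term of $\Psi$ changes by $o(1)$. Hence
\begin{equation}\label{vary}
2\sum_v x_vf(v)(1-h(v))-B(f)\le o(1).
\end{equation}
Taking $f$ to be $\eta$ times the indicator of $U$, we find that the sum in (i) is at most $\eta x(U)/2+o(1)$ for every fixed $\eta\in(0,1)$. This proves (i), and then~(\ref{vary}) gives (ii).

The sets $H(a)$, with $a$ in a maximal clique, cover $V$. So $V$ is a union of at most $\omega$ sets of weight at most $1$. By (i) we get $B(V)=x(V)-o(\omega)$, and therefore $\Psi(V)=x(V)+o(\omega)$. This is (iii).

For (iv) let $U=H(K)$. By~(\ref{split}) and (i),
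$$\Psi(V)-\Psi(V-U)=B(U)+2\sum_{v\in U}x_v(1-h(v))-m\sum_{v\in U}x_v^2=B(U)+o(1).$$
Cliques of $G-U$ have at most $\omega-|K|$ vertices, so Lemma~\ref{MSF} and $\Delta\ge 0$ give the first bound. If $|K|=2$, then $G-U$ is a system with parameter $\omega-2$. Its surplus is at most $\Delta+o(1)$, which gives the second bound. \qedf

\section{The case of 4-cliques}\label{secfour}

We need the following result, which is Lemma 7.1 of~\cite{LR}.

\begin{lemma}\label{girth}
If a graph $F$ has no cycle of length $3$, $5$ or $7$, then $e(F)\le\alpha(F)^2$.
\end{lemma}

Suppose that $G$ is a counterexample to Theorem~\ref{four}.

\medskip

\noindent {\bf Step 1.} Repeatedly delete a vertex whose degree is less than $0.248$ times the current order. When $n_1$ vertices remain, the number $e_1$ of edges satisfies
$$e_1\ge e(G)-0.124(n^2-n_1^2+n-n_1)>\frac{n_1^2}{8}+\frac{mn_1-m^2}{2}+\frac{n^2-n_1^2}{1000}.$$
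By~(\ref{avg}) we also have $e_1\le n_1^2/6+mn_1/2$, and together these force $n_1>0.15n$. So the process stops, and we now write $G=(V,E)$ for the final graph. Put $\delta=m/n_1<1/15000$.

For the rest of this section $|X|$ denotes the number of elements of $X$ divided by $n_1$, and $\deg(v,X)=|N(v)\cap X|$. Thus all degrees are at least $0.248$, independent sets have size at most $\delta$, and
\begin{equation}\label{toomany}
2e_1/n_1^2>1/4+\delta-\delta^2.
\end{equation}

\begin{obs}\label{codeg}
The common neighborhood of an edge is independent, so it has size at most $\delta$. Consequently, for every $U\subset V$ the vertices $v$ with $\deg(v,U)>(|U|+\delta)/2$ form an independent set.
\end{obs}

\noindent {\bf Step 2.} We choose vertices $u_1,\ldots,u_5$, and let $S_i$ be the intersection and $U_i$ the union of $N(u_1),\ldots,N(u_i)$. The vertex $u_1$ is arbitrary. Given $u_1,\ldots,u_i$ with $i\le 4$, let $R_i$ be the independent set of vertices $v$ with $\deg(v,U_i)>(|U_i|+\delta)/2$. Every $z\in S_i$ has $\deg(z,U_i)\le i\delta$, hence
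$$\deg(z,V-(U_i\cup R_i))\ge 0.248-5\delta>0.2476.$$
By averaging, there is a vertex $u_{i+1}\notin U_i\cup R_i$ for which the first of the inequalities
$$|S_{i+1}|\ge\frac{0.2476}{1-|U_i|}\,|S_i|,\qquad |U_{i+1}|\ge\frac{|U_i|}{2}+0.2479$$
holds. The second follows from $u_{i+1}\notin R_i$. We obtain the following lower bounds.
$$\begin{array}{c|ccccc}
i&1&2&3&4&5\\ \hline
|U_i|&0.248&0.3719&0.4338&0.4648&0.48\\
|S_i|&0.248&0.0816&0.0321&0.014&0.0064
\end{array}$$
Set $S=S_5$, $U=U_5$ and $A=\{v:\deg(v,S)>\delta\}$.

\begin{claim}\label{Aclaim}
We have $|A|>0.473$, and $\deg(v,A)<0.025$ for every $v\in A$.
\end{claim}

\pf Counting adjacent pairs in $S\times(V-A)$, we see that the vertices $z\in S$ with $\deg(z,V-A)>0.011$ form a set of size at most $\delta/0.011<|S|-\delta$. So $S$ contains an edge whose ends have degree at least $0.237$ into $A$. Hence $|A|\ge 0.474-\delta$.

Let $v\in A$, take an edge $zz'$ in $S\cap N(v)$, and put $Y=N(z)\cup N(z')$. Observation~\ref{codeg} gives $|Y|\ge 0.496-\delta$, $|Y\cap U|\le 10\delta$ and $\deg(v,Y)\le 2\delta$. It also gives $A\cap U=\emptyset$. Therefore
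$$\deg(v,A)\le 1-|U\cup Y|+2\delta\le 0.024+13\delta<0.025.$$
\qedf

\noindent {\bf Step 3.} Let $V_1=\{v:\deg(v,A)\le\delta\}$ and $V_2=V-V_1$.

\begin{claim}
Neither $V_1$ nor $V_2$ spans a triangle.
\end{claim}

\pf A triangle in $V_1$ would give $1-|A|\ge 3(0.248-\delta)-3\delta$, contradicting Claim~\ref{Aclaim}.

If $v\in V_2$, then $A\cap N(v)$ contains an edge $zz'$. By Claim~\ref{Aclaim} the set $(N(z)\cup N(z'))-A$ has size at least $0.446-\delta$, and $v$ has degree at most $2\delta$ into it. So
$$\deg(v,A)\ge 0.248-(1-|A|-0.446+3\delta)=|A|-0.306-3\delta.$$
A triangle in $V_2$ would thus give $|A|\ge 3(|A|-0.306-3\delta)-3\delta$. This means $|A|<0.46$, again a contradiction. \qedf

Every vertex therefore has degree at most $\delta$ into its own class, and at least $0.248-\delta$ into the other one. In particular, both classes span edges. By Observation~\ref{codeg} the sizes $p=|V_1|$ and $q=|V_2|$ exceed $0.495$, and so they are less than $0.505$.

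Suppose that $V_1$ spans a cycle of length $2j+1$. A vertex with $r$ neighbors on the cycle is joined to both ends of at least $r-j$ of its edges. Summing over $V_2$ gives
$$(2j+1)(0.248-\delta)\le jq+(2j+1)\delta,$$
which is false for $j\le 3$. So Lemma~\ref{girth} applies inside $V_1$, and likewise inside $V_2$.

\medskip

\noindent {\bf Step 4.} Let $L=\{v\in V_1:\deg(v,V_2)>0.6q\}$. Since $0.6q+0.248-\delta>q+\delta$, the vertices of $L$ have no neighbor in $V_1$. Hence $\tau=\delta-|L|\ge 0$, and independent subsets of $V_1-L$ have size at most $\tau$. In particular, the vertices of $V_1-L$ with $\deg(v,V_2)>(q+\delta)/2$ form a set of size at most $\tau$. Using Lemma~\ref{girth} for the edges inside $V_1-L$, we get
$$\frac{1}{n_1}\sum_{v\in V_1}\deg(v,V)\le (p-\delta)\frac{q+\delta}{2}+(\delta-\tau)q+0.6q\tau+2\tau^2\le (p-\delta)\frac{q+\delta}{2}+\delta q.$$
Adding the same inequality for $V_2$ yields $2e_1/n_1^2\le pq+\delta-\delta^2$. This contradicts~(\ref{toomany}) and proves Theorem~\ref{four}. \qedf

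\section{Proof of the main theorem}\label{secmain}

In a critical sequence, call a set $P$ a {\it full part} if $x(P)\to 1$ and $B(P)\to 1$. In Steps 1--3 we find a full part whenever $\omega\ge 5$. In Step 4 we remove it, and in Step 5 we complete the proof.

\medskip

\noindent {\bf Step 1.} We begin with bounded clique number.

\begin{lemma}\label{bounded}
If there is a critical sequence with constant $\omega$, then $\Delta=0$. If moreover $\omega\ge5$, then some subsequence has a full part.
\end{lemma}

Fix such a sequence. Call a set $S$ {\it sparse} if $x(S)$ has a positive limit and $B(S)=x(S)^2-o(1)$.

Every set $X$ of positive limiting weight has a sparse subset along a subsequence. Indeed, take the largest $j\ge 0$ such that, along some subsequence, $X$ contains a $j$-clique whose common neighborhood $S$ in $X$ has positive limiting weight. The maximality of $j$ gives $\max_{v\in S}x(N(v)\cap S)\to 0$.

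For disjoint sparse sets $S,S'$ we may assume that $B(S,S')/(x(S)x(S'))$ converges, and we denote the limit by $w(S,S')$. Such pairs are automatically quasi-random.

\begin{claim}\label{quasi}
If $X\subset S$ and $Y\subset S'$, then $B(X,Y)=w(S,S')\,x(X)x(Y)+o(1)$.
\end{claim}

\pf Let $f=1_X-\frac{x(X)}{x(S)}1_S$. Since $\sum_v x_vf(v)=0$ and $S$ is sparse, $B(f)=o(1)$. Apply Lemma~\ref{crit}(ii) to $(f\pm\eta 1_Y)/2$. We get $2\eta|B(f,Y)|\le\eta^2\omega+o(1)$ for every fixed $\eta\in(0,1)$. Thus $B(X,Y)=\frac{x(X)}{x(S)}B(S,Y)+o(1)$. In the same way $B(S,Y)=\frac{x(Y)}{x(S')}B(S,S')+o(1)$. \qedf

\begin{claim}\label{embed}
Let $V_1,\ldots,V_p$ be disjoint sparse sets with $w_{ij}=w(V_i,V_j)<1$ for all $i\ne j$. If $J\subset\{1,\ldots,p\}$ and $w_{ij}<1/2$ for all distinct $i,j\in J$, then $\omega\ge p+|J|$.
\end{claim}

\pf We build a clique by taking one vertex from each $V_i$ with $i\notin J$, and afterwards two vertices from each $V_i$ with $i\in J$. For each unprocessed $j$ let $Y_j\subset V_j$ be the common neighborhood of the vertices chosen so far. We keep $x(Y_j)$ bounded away from zero.

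When we process $i$, Claim~\ref{quasi} shows that all $v\in Y_i$, apart from a set of weight $o(1)$, satisfy $x(H(v)\cap Y_j)=w_{ij}x(Y_j)+o(1)$ for every later $j$. Choose one such vertex, or two adjacent ones, as required. Each later $x(Y_j)$ is multiplied by at least $1-w_{ij}-o(1)$ in the first case, and by at least $1-2w_{ij}-o(1)$ in the second. Both factors have positive limits. \qedf

\noindent {\bf Proof of Lemma~\ref{bounded}:} Let $V_1$ be a sparse set whose limiting weight is as large as possible, over all subsequences. The supremum is attained by a diagonal argument. Pass to this subsequence, choose $V_2\subset V-V_1$ in the same way, and continue as long as the weight of the remainder does not tend to zero. For $i<j$ we have $w_{ij}<1$, since otherwise $V_i\cup V_j$ would have been a better choice than $V_i$. By Claim~\ref{embed} the process stops with some $p\le\omega$.

Put $y_i=\lim x(V_i)$. Lemma~\ref{crit}(iii) and $h\le 1$ give
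\begin{equation}\label{ys}
\sum_i y_i=\frac{\omega}{2}-\frac16+\Delta,\qquad y_i+\sum_{j\ne i}w_{ij}y_j\le 1.
\end{equation}
Let $F$ be the graph on $\{1,\ldots,p\}$ whose edges are the pairs with $w_{ij}\ge 1/2$. By~(\ref{ys}) the closed neighborhood of $i$ in $F$ has $y$-weight at most $2-y_i$. Give the vertices of $F$ independent exponential random variables with rates $y_i$, and keep those vertices whose variable is smallest in their closed neighborhood. This yields an independent set of expected size at least $\sum_i y_i/(2-y_i)$. By Claim~\ref{embed} we obtain $\omega\ge\sum_i 2/(2-y_i)$, and so
\begin{equation}\label{gsum}
\sum_i g(y_i)\le\frac13-2\Delta,\qquad\text{where}\quad g(y)=\frac{2}{2-y}-2y=\frac{2(1-y)^2}{2-y}.
\end{equation}

If $F$ had no edge, then Claim~\ref{embed} would give $2p\le\omega$. As $\omega$ is odd, we would get $\sum_i y_i\le p\le(\omega-1)/2$, contradicting~(\ref{ys}). So let $ij$ be an edge of $F$. By~(\ref{ys}) we have $y_i+y_j\le 4/3$. Since $g$ is convex and decreasing on $[0,1]$,
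$$g(y_i)+g(y_j)\ge 2g(2/3)=1/3.$$
Now~(\ref{gsum}) shows that $\Delta=0$, and that $y_l=1$ for every $l\ne i,j$. If $\omega\ge 5$, then such an $l$ exists by~(\ref{ys}), and $V_l$ is a full part. \qedf

\noindent {\bf Step 2.} This step and the next one prove the following.

\begin{lemma}\label{unbounded}
Every critical sequence with $\omega\to\infty$ has a subsequence with a full part.
\end{lemma}

By Lemma~\ref{MSF} the graph $G$ has cliques of size $\omega$. For such a clique $I$ let $r(z)\ge 1$ be the number of $a\in I$ with $z\in H(a)$. Call $z$ {\it private} if $r(z)=1$. The private vertices in $H(a)$ form an independent set, so the total weight of private vertices is at most $s\omega=o(\omega)$. We choose $I$ so that this weight is {\it as large as possible}.

By Lemma~\ref{crit}(iii),
$$\sum_z x_zr(z)=\sum_{a\in I}h(a)\le\omega=2x(V)+o(\omega).$$
Hence $Z=\{z:r(z)\ne 2\}$ has weight $o(\omega)$. Put $W_a=H(a)-Z$ for $a\in I$. The {\it classes} $V_{ab}=W_a\cap W_b$, indexed by the two-element subsets of $I$, partition $V-Z$. We have $x(W_a)\le 1$ and $\sum_a x(W_a)=\omega-o(\omega)$.

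``Almost all elements of $I$'' will mean all but $o(\omega)$ of them, and ``almost all vertices'' will mean all apart from a set of weight $o(\omega)$. By Markov's inequality, a non-negative quantity whose sum over $I$, or weighted sum over $V$, is $o(\omega)$ is uniformly $o(1)$ for almost all arguments. In particular, if almost all vertices have some property, then for almost all $a$ the exceptions in $W_a$ have weight $o(1)$. Conversely, if almost all elements of $I$ have some property, then almost all vertices lie in a class both of whose indices have it.

Let $\ep\to 0$ sufficiently slowly. Call $a\in I$ {\it good} if $x(W_a)\ge 1-\ep$. Then $x(H(a)\cap Z)\le\ep$. Call $z\in V_{ab}$ {\it good} if $a$ and $b$ are good and $x(H(z)\cap Z)\le\ep$. Since $B(Z,V)\le x(Z)=o(\omega)$, almost all elements of $I$ and almost all vertices are good.

\begin{claim}\label{swap}
Suppose that an $\omega$-clique $I'$ arises from $I$ by replacing at most three good elements with good vertices of $V-Z$. Then the vertices of $V-Z$ that are private for $I'$ have weight at most $6\ep$.

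In particular, if $z,z'\in V_{ab}$ are good and adjacent, then $H(z)\cup H(z')$ covers $(W_a\cup W_b)-V_{ab}$ apart from weight $6\ep$.
\end{claim}

\pf A vertex that is private for $I$ lies in $Z$. It stays private unless it belongs to $H(v)$ for one of the at most six exchanged vertices $v$. So private weight at most $6\ep$ is lost, and by the choice of $I$ no more than this is gained. For the second statement replace $a,b$ by $z,z'$. Every uncovered vertex becomes private. \qedf

Assume first that $\sum x(V_{ab})^2$ is not $o(\omega)$. Along a subsequence there is then a constant $\eta>0$ such that at least $\eta\omega$ classes have weight at least $\eta$. Each element of $I$ is an index of at most $1/\eta$ of them. So we can choose such a class $S=V_{ab}$ for which $a$ and $b$ are good, and all of $W_a\cup W_b$ is good apart from weight $o(1)$.

\begin{claim}
The set $S$ is a full part.
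\end{claim}

\pf A triangle in $S$ could replace $a$ and $b$ in $I$. So $S$ is triangle-free, and $x(N(z)\cap S)\le s$ for every $z\in S$. Let $T=(W_a\cup W_b)-S$. Then $x(T)=2-2x(S)+o(1)$, and it suffices to show that $x(T)\to 0$. Suppose that $x(T)$ is bounded away from zero along a subsequence.

Every $z\in S$ has $x(H(z)-S)\le 1-x(S)+s=x(T)/2+o(1)$. Together with Claim~\ref{swap} this gives the following.
\begin{itemize}
\item[$(*)$] If $z,z'\in S$ are good and adjacent, then $H(z)-S$ and $H(z')-S$ form a partition of $T$, up to sets of weight $o(1)$.
\end{itemize}
Let $Y\subset T$ and fix $\xi>0$. By $(*)$, the good $z\in S$ with $x(H(z)\cap Y)>x(Y)/2+\xi$ eventually form an independent set. So do those with $x(H(z)\cap Y)<x(Y)/2-\xi$. Therefore
$$B(S,Y)=x(S)x(Y)/2+o(1).$$
Apply this to the set of $y\in T$ with $x(H(y)\cap S)<x(S)/3$, and to the set of those with $x(H(y)\cap S)>2x(S)/3$. Both sets must have weight $o(1)$. Hence there is a good $y\in T$ such that $S\cap H(y)$ and $S\cap N(y)$ both have weight at least $\eta/3$. By symmetry we may assume that $y\in V_{bc}$, where $c\ne a$.

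Choose adjacent good vertices $z,z'\in S\cap N(y)$, and let $I'$ be the clique obtained by replacing $a,b,c$ with $z,z',y$. The set $W_c$ is disjoint from $S$. By $(*)$, apart from weight $o(1)$, each vertex of $W_c\cap T=V_{ac}\cup V_{bc}$ lies in exactly one of $H(z),H(z')$, and each vertex of $W_c-T$ lies in neither. In both cases the vertex is private for $I'$ unless it belongs to $H(y)$. Claim~\ref{swap} now gives $x(W_c-H(y))=o(1)$. As $c$ is good, we get $h(y)\ge 1+\eta/3-o(1)$, a contradiction. \qedf

\noindent {\bf Step 3.} To finish the proof of Lemma~\ref{unbounded} we assume that
\begin{equation}\label{light}
\sum x(V_{ab})^2=o(\omega),
\end{equation}
and derive a contradiction.

\begin{claim}\label{half}
For every fixed $\eta>0$, only $o(\omega)$ elements $a\in I$ satisfy $B(W_a)\le 1/2-\eta$.
\end{claim}

\pf Otherwise, along a subsequence, the number of good elements with this property tends to infinity. Fix an integer $t>1/(6\eta)$, and choose $t$ of these elements at random. Since $\sum_{b\in I}B(W_a,W_b)\le 2$ for every $a$, some choice $K$ has $B(W_a,W_b)=o(1)$ for all distinct $a,b\in K$. Then $B(H(K))\le t(1/2-\eta)+o(1)$, contradicting Lemma~\ref{crit}(iv). \qedf

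Call an ordered pair $(z,z')$ of vertices of $V-Z$ {\it remote} if $z'\in H(z)$ and the classes of $z$ and $z'$ have no common index. Let $R$ be the sum of $x_zx_{z'}$ over the remote pairs, and let $R_a$ be the part of this sum with $z\in W_a$. In $\sum_aB(W_a)$ each non-adjacent pair is counted once for every common index. Hence
$$\sum_{a\in I}B(W_a)\le B(V)-R+\sum x(V_{ab})^2\le\frac{\omega}{2}-R+o(\omega).$$
With Claim~\ref{half} this shows that $R=o(\omega)$, and that $B(W_a)=1/2+o(1)$ for almost all $a$.

Put $\mu_a=\max_b x(V_{ab})$. Since $\sum_aR_a=2R$, and by~(\ref{light}), both $R_a$ and $\mu_a$ are $o(1)$ for almost all $a$. For $c\ne a$ we have
\begin{equation}\label{cross}
B(W_a,W_c)\le R_a+2x(V_{ac})+\sum_{d\ne a,c}x(V_{ad})x(V_{cd})\le R_a+3\mu_a.
\end{equation}

Let $\ep'\to 0$ sufficiently slowly. Call a good $a\in I$ {\it fine} if $|B(W_a)-1/2|$, $R_a$ and $\mu_a$ are all at most $\ep'$. Call a good $z\in V_{ac}$ {\it fine} if $a$ and $c$ are fine and $x(H(z)-(W_a\cup W_c))\le\ep'$. Since $R=o(\omega)$, almost all vertices are fine. Fix a fine $a$ such that all of $W_a$ is fine apart from weight $o(1)$. For $z\in W_a$ let $c(z)$ be the other index of its class, and put $\phi(z)=x(H(z)\cap W_a)$. The weighted average of $\phi$ over $W_a$ is $1/2+o(1)$.

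Let $K\subset W_a$ consist of at most three fine vertices. For each value $c$ taken by $c(z)$ on $K$, define
$$F_c=(W_c-W_a)\cap\bigcup_{z\in K,\ c(z)=c}H(z).$$
Apart from weight $o(1)$, the set $H(K)$ is covered by $W_a$ and the sets $F_c$. So~(\ref{cross}) gives
\begin{equation}\label{cost}
B(H(K))\le\frac12+\sum_c B(F_c)+o(1).
\end{equation}
Always $B(F_c)\le B(W_c)=1/2+o(1)$. If only one $z\in K$ has $c(z)=c$, then $B(F_c)\le(1-\phi(z))^2$.

Fix $0<\eta<1/2$, and suppose that $z,z'\in W_a$ are fine and adjacent, with $\phi(z),\phi(z')\ge 1/2+\eta$. Then $(H(z)\cup H(z'))-W_a$ has weight at most $1-2\eta$. If $c(z)=c(z')$, then by Claim~\ref{swap} this weight would be at least $1-o(1)$. So $c(z)\ne c(z')$, and~(\ref{cost}) gives
$$B(H(\{z,z'\}))\le\frac12+2\left(\frac12-\eta\right)^2+o(1).$$
This contradicts Lemma~\ref{crit}(iv). Hence, for every fixed $\eta$, the vertices of $W_a$ with $\phi\ge 1/2+\eta$ have weight $o(1)$.

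In view of the average of $\phi$, there is a set $W\subset W_a$ of weight $1-o(1)$, consisting of fine vertices, on which $\phi=1/2+o(1)$. The neighborhood in $W$ of any vertex of $W$ has weight $1/2+o(1)$, so it spans an edge. Thus $W$ contains a triangle $K$. By~(\ref{cost}),
$$B(H(K))\le\frac12+\frac34+o(1),$$
whereas Lemma~\ref{crit}(iv) requires at least $4/3-o(1)$. This proves Lemma~\ref{unbounded}. \qedf

\noindent {\bf Step 4.} A full part is defined only approximately, but it can be removed with no error at all. This is what makes the constants independent of $k$.

\begin{lemma}\label{peel}
If a critical sequence has a full part, then every sufficiently late member has a set $U\subset V$ such that $G[U]$ is $K_{\omega-1}$-free and $\Psi(U)\ge\Psi(V)-1$.
\end{lemma}

\pf Let $P$ be the full part. Then $B(P,V-P)\le x(P)-B(P)=o(1)$. Also, all $v\in P$ apart from weight $o(1)$ satisfy $x(H(v)\cap P)=1-o(1)$, and hence $x(H(v)-P)=o(1)$. It follows that
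$$Q=\{z\in V: x(H(z)\cap P)\ge 0.9\}$$
differs from $P$ in weight $o(1)$.

A triangle $K\subset Q$ would have $B(H(K))\le x(H(K))\le 1.3+o(1)$, contradicting Lemma~\ref{crit}(iv). So $Q$ is triangle-free, and $\Psi(Q)\le 1$ by Lemma~\ref{MSF}.

Next we show that
\begin{equation}\label{outside}
x(H(z)-P)\ge 0.55\quad\text{for every } z\notin Q.
\end{equation}
The set $N(z)\cap P$ has weight at least $0.1-o(1)$. So it contains an edge $vv'$ for which $H(v)-P$ and $H(v')-P$ have weight $o(1)$. If~(\ref{outside}) failed, then the triangle $K=\{z,v,v'\}$ would satisfy
$$B(H(K))\le B(P)+2B(P,V-P)+0.55^2+o(1)=1.3025+o(1),$$
again contradicting Lemma~\ref{crit}(iv).

Let $\beta=B(Q,V-Q)=o(1)$. The vertices $v\in Q$ with $x(H(v)-Q)>1.05\beta$ have weight at most $1/1.05$. Hence the other vertices of $Q$ span an edge $aa'$. Put
$$X=(H(a)\cup H(a'))-Q,\qquad U=V-(Q\cup X).$$
Then $U\subset N(a)\cap N(a')$, so $G[U]$ is $K_{\omega-1}$-free. We have $x(X)\le 2.1\beta=o(1)$, so~(\ref{outside}) gives $B(X,U)\ge 0.54\,x(X)$. Using~(\ref{split}) and $\Psi(X)\le 2x(X)$, we conclude that
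\begin{align*}
\Psi(V)&=\Psi(Q)-2\beta+\Psi(X)-2B(X,U)+\Psi(U)\\
&\le 1-2\beta+0.92\cdot 2.1\beta+\Psi(U)\ \le\ 1+\Psi(U).
\end{align*}
\qedf

Note that $G[U]$, with parameter $\omega-2$, is a system whose surplus is no smaller and whose mesh is no larger than before.

\medskip

\noindent {\bf Step 5.} We apply the preceding lemmas twice, first to arbitrary weights and then to constant ones.

\begin{claim}\label{zero}
We have $\Delta=0$.
\end{claim}

\pf Suppose that $\Delta>0$. For each $j$ take a system of mesh at most $1/j$ and surplus greater than $\Delta-1/j$, with $\omega$ as small as possible. Replace its weights $x$ by weights $x'$ that maximize $\Psi(V)$ subject to $0\le x'_v\le x_v$, and delete the vertices of weight zero. At the remaining vertices the partial derivatives are non-negative, so $h(v)\le 1$. We have obtained a critical sequence.

Since $\Delta>0$, Lemma~\ref{bounded} shows that $\omega\to\infty$. Lemmas~\ref{unbounded} and~\ref{peel} now contradict the minimality of $\omega$. \qedf

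\begin{claim}\label{onestep}
There is a $\gamma_0\in(0,1/10)$ with the following property. Every system with $\omega\ge 5$, constant weights, mesh at most $\gamma_0$ and surplus at least $-\gamma_0$ has a set $U$ such that $G[U]$ is $K_{\omega-1}$-free and $\Psi(U)\ge\Psi(V)-1$.
\end{claim}

\pf Otherwise there is a sequence of counterexamples with $\gamma_0\to 0$. In each one, pass to an induced subgraph that maximizes $\Psi$. It is still a counterexample. If the common weight is $t$, then deleting a vertex $v$ decreases $\Psi$ by
$$t\,\big(2-2h(v)+t-mt\big).$$
This is non-negative and $m\ge 1$, so $h(v)\le 1$. By Claim~\ref{zero} the surplus tends to $0=\Delta$, so the sequence is critical. Along a subsequence, $\omega$ is constant or tends to infinity. Lemma~\ref{bounded} or Lemma~\ref{unbounded} provides a full part, and Lemma~\ref{peel} gives a contradiction. \qedf

\noindent {\bf Proof of Theorem~\ref{reduction}:} Let $\omega=2k-1$, so that $\omega/2-1/6=(3k-2)/3$. Give every vertex the weight $t=(3k-2)/(3n)<k/n$. The mesh is $mt\le\gamma_0$. By~(\ref{const}) the surplus equals $-t^2D_k(G)\ge-\gamma_0$.

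Apply Claim~\ref{onestep} $k-2$ times. This is possible because the surplus never decreases. We obtain a $K_4$-free induced subgraph $G_0$, on $n_0$ vertices say, for which
$$\frac43-t^2D_k(G)\le\Psi(V(G_0))=2n_0t-\frac34(n_0t)^2-t^2D_2(G_0)\le\frac43-t^2D_2(G_0).$$
Thus $D_2(G_0)\le D_k(G)$. Moreover $2n_0t\ge\Psi(V(G_0))\ge 4/3-\gamma_0>1$, so $n_0>n/(2k)$. \qedf

\noindent {\bf Proof of Theorem~\ref{main}:} Let $\gamma=\min\{\gamma_0,10^{-5}/2\}$, and suppose that $D_k(G)<m^2$. Since $m^2\le\gamma_0n^2/k^2$, Theorem~\ref{reduction} gives a $K_4$-free graph $G_0$ on $n_0\ge n/(2k)\ge 10^5m$ vertices with $\alpha(G_0)\le m$ and $D_2(G_0)<m^2$. This contradicts Theorem~\ref{four}. \qedf

\end{document}
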